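\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vv}[1]{\lvert#1\rvert}
\newcommand{\vr}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Picard ranks of Fano deformations of toric weak Fano $d$-folds]{Fano deformations of toric weak Fano $d$-folds have Picard ranks at most $7d/2$}
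\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $d$-dimensional Fano manifold which degenerates to a smooth toric weak Fano variety has Picard rank at most $7d/2$. The bound is attained by products of cubic surfaces, and we determine the unique extremal degeneration. This carries the linear bounds of Casagrande and of He and Nill over to a class of Fano manifolds that need not be toric. We also decide, in every dimension, which smooth toric weak Fano varieties deform to Fano manifolds. This extends work of Minagawa and Sato in dimensions three and four.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}
Complex Fano manifolds of dimension $d$ fall into finitely many deformation families \cite{KMM}, so their Picard ranks $\rho$ are bounded in terms of $d$. The maximum is $9$ for surfaces, $10$ for threefolds \cite{MM} and $18$ for fourfolds \cite{Cas24}. Products of del Pezzo surfaces of degree one have $\rho=9d/2$, and one expects that no Fano manifold exceeds this value. The generalized Mukai conjecture, of which a proof has recently appeared \cite{OAI}, gives $\rho\le d$ when the pseudo-index is at least two. It says nothing about pseudo-index one.

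For toric varieties the answer is known. Casagrande \cite{Cas06} proved that $\rho\le 2d$ for $\Q$-factorial Gorenstein toric Fano varieties, and He and Nill \cite{HN} removed the assumption of $\Q$-factoriality. A standard way to reach other Fano manifolds is to smooth a Gorenstein toric Fano variety, but the bound does not survive smoothing. The toric surface $\{xyz=w^3\}\subset\PP^3$ has Picard rank $1$, while a smooth cubic surface has Picard rank $7$. The six missing classes are visible on the minimal resolution $S$ of $\{xyz=w^3\}$, a toric surface which itself deforms to a smooth cubic.

The surface $S$ is {\em weak Fano}, meaning that $-K_S$ is nef and big. Smooth toric weak Fano $d$-folds obey no linear bound: a regular unimodular triangulation of the boundary of $[-1,1]^d$ gives one of Picard rank $3^d-1-d$. Those weak Fano manifolds which are not Fano but deform to Fano manifolds were named {\em weakened Fano} by Minagawa, who characterized them in dimension three by their crepant contractions (see \cite[\S 4]{Sato02}). Sato classified the toric ones in dimension three \cite{Sato02}, and studied a sufficient condition in dimension four \cite{Sato19}. We show that a linear bound holds for the toric ones in all dimensions.

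A {\em Fano deformation} of a projective manifold $Y$ is a smooth proper family $\cY\to\Delta$ over a disc, with $Y_0\cong Y$ and with $Y_t$ Fano for all $t\ne0$. For weak Fano $Y$, all the fibers have Picard rank $b_2(Y)$.

\begin{theorem}\label{main}
Let $\cY\to\Delta$ be a Fano deformation of a smooth projective toric weak Fano variety $Y$ of dimension $d$. Then $\rho_{Y_t}\le 7d/2$. Equality holds if and only if $Y\cong S^{d/2}$, and in that case $Y_t$ is a product of $d/2$ smooth cubic surfaces for all small $t\ne 0$.
\end{theorem}

The proof rests on the following criterion. An extremal ray of the cone of curves is {\em crepant} if $K_Y$ vanishes on it.

\begin{theorem}\label{criterion}
A smooth projective toric weak Fano variety has a Fano deformation if and only if every crepant extremal ray is given by a relation $v+v'=2w$ between ray generators, for which some integral linear function equals $-1$ on $v,w,v'$ and vanishes on all the other neighbors of $w$ in the fan.
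\end{theorem}

Theorem \ref{main} confirms the expected bound $9d/2$ for one class of Fano manifolds, and falls short of the general problem. We prove nothing about arbitrary Fano manifolds, nor about smoothings of a Gorenstein toric Fano variety that do not come from a deformation of a crepant resolution.

Here is an outline of the proof of Theorem \ref{main}. The fan of $Y$ triangulates the boundary of a reflexive polytope $P$, and $\rho_Y+d$ is the number of lattice points on that boundary. Theorem \ref{criterion} forces $P$ to be simplicial, with all its boundary lattice points on edges. For a facet $F$, give the weight $7/2$ to each vertex of $F$, and the weight $1$ to each boundary lattice point on the hyperplane through the origin parallel to $F$. The total weight is at most $9d/2$. We average over $F$, and show that the lattice points receive a mean weight of at least $1$ each. For edges of length two this follows from Casagrande's averaging argument. For longer edges that argument is too weak. We show instead that such an edge spans a plane which cuts $P$ in one of five polygons, and we treat the lattice points of each such polygon together.

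Section \ref{Deform} proves Theorem \ref{criterion}, and Section \ref{Bound} proves Theorem \ref{main}. The sources of the ideas are recorded in Section \ref{Sources}.

\section{Preliminaries}\label{Prelim}
We work over $\C$. Both theorems are clear for $Y=\PP^1$, so we assume $d\ge2$.

\subsection{Reflexive polytopes and levels}
Let $N\cong\Z^d$, with dual lattice $M$. Let $Y$ be a smooth projective toric weak Fano variety with fan $\Sigma$ in $N_\R$, and let $G$ be the set of primitive ray generators. Then $\rho_Y=\vv{G}-d$. We write $D_x$ for the invariant divisor of $x\in G$. Two distinct elements of $G$ are {\em neighbors} if they span a cone of $\Sigma$.

Since $-K_Y$ is nef, $P:=\conv(G)$ is reflexive, $\Sigma$ induces a unimodular triangulation of $\partial P$, and $G=(P\cap N)\setminus\{0\}$. The spanning fan of $P$ defines a Gorenstein toric Fano variety $X_P$, and the morphism $Y\to X_P$ contracts exactly the $K_Y$-trivial curves. For a facet $F$ of $P$, let $u_F\in M$ be the function equal to $-1$ on $F$. We call $\vr{u_F,x}$ the {\em $F$-level} of $x$. For $x\in G$ it is an integer $\ge-1$, and it equals $-1$ exactly when $x\in F$.

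\begin{lemma}[\cite{Nill}]\label{sum}
If $x,y\in G$ do not lie in a common facet, then $x+y\in P$.
\end{lemma}
\begin{proof}
For each facet $F$, at most one of $x,y$ has negative $F$-level, so $\vr{u_F,x+y}\ge-1$.
\end{proof}

We choose a random facet as follows: pick a maximal cone $\sigma\in\Sigma$ uniformly, and take the facet $F$ containing its generators. Every facet has positive probability. Let $\E$ denote the mean. For $x\in G$, let $a(x)$ and $b(x)$ be the probabilities that $x$ has $F$-level $-1$ and $0$ respectively.

\begin{lemma}[cf.\ \cite{Cas06}]\label{mean}
We have $\E(u_F)=0$, and $2a(x)+b(x)\ge1$ for every $x\in G$.
\end{lemma}
\begin{proof}
The vector $-u_F$ is the sum of the basis of $M$ dual to the generators of $\sigma$. This basis consists of the primitive inner normals of the walls of $\sigma$. Each wall belongs to two maximal cones, with opposite normals, so $\E(u_F)=0$. Now $1-\vr{u_F,x}$ equals $2$ at level $-1$, equals $1$ at level $0$, and is non-positive otherwise. Its mean is $1$, which gives the inequality.
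\end{proof}

\subsection{Extremal rays and removable relations}
Curve classes on $Y$ are identified with linear relations $\sum_{x\in G}c_x x=0$, where $c_x$ is the intersection number with $D_x$. The anticanonical degree of the class is $\sum_x c_x$. We use the following description of the extremal rays.

\begin{lemma}[\cite{Reid}, see also \cite{Cas03}]\label{reid}
Every extremal ray of $Y$ is generated by a relation
\[x_1+\dots+x_h=a_1y_1+\dots+a_ky_k\]
between distinct elements of $G$, where $h\ge2$ and $a_j\in\Z_{>0}$. The $y_j$ span a cone, and the $x_i$ do not. If a cone contains all the $y_j$ and none of the $x_i$, then adding any $h-1$ of the $x_i$ to its generators gives a cone. The locus $D_{y_1}\cap\dots\cap D_{y_k}$ of the ray is a toric $\PP^{h-1}$-bundle. The normal bundle in $Y$ of a fiber is the sum of $\bigoplus_j\cO(-a_j)$ and a trivial bundle.
\end{lemma}

\begin{defi}\label{removable}
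A crepant extremal ray is {\em removable} if its relation has the form $v+v'=2w$, and there is $u\in M$ which equals $-1$ on $v,w,v'$ and vanishes on all the other neighbors of $w$.
\end{defi}

\begin{lemma}\label{obs}
Let $v+v'=2w$ generate an extremal ray, and let $\pi\colon D_w\to Z$ be the $\PP^1$-bundle of Lemma \ref{reid}. Then $\cL_w:=R^1\pi_*\cO_{D_w}(D_w)$ is a line bundle on $Z$. It is trivial if and only if the ray is removable.
\end{lemma}
\begin{proof}
The invariant divisors $Z_x$ of $Z$ correspond to the neighbors $x\ne v,v'$ of $w$. We have $D_x|_{D_w}=\pi^*Z_x$ and $\omega_{D_w/Z}=\cO_{D_w}(-D_v-D_{v'})$. Choose a maximal cone with generators $\{v,w\}\sqcup\tau$. Let $u\in M$ equal $-1$ on $v,w$ and vanish on $\tau$. Then $\vr{u,v'}=-1$, and $u$ is the only candidate in Definition \ref{removable}. The divisor of the character $\chi^u$ gives
\[\cO_{D_w}(D_w)\cong\omega_{D_w/Z}\otimes\pi^*\cO_Z\Big(\sum_x\vr{u,x}Z_x\Big).\]
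Hence $\cL_w\cong\cO_Z(\sum_x\vr{u,x}Z_x)$. The coefficients of this divisor vanish on the maximal cone of $Z$ given by $\tau$. So it is principal if and only if it is zero.
\end{proof}

\begin{example}\label{examples}
For $d=2$ every crepant ray is removable. The surface $S$ corresponds to the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$, which has nine lattice points on its boundary. Every crepant ray of $S^c$ is removable too, as one sees by extending $u$ by zero on the other factors.

For $d=3$, consider the $\PP^2$-bundle over $\PP^1$ with relations $v+v'=2w$ and $w+z+z'=0$. Its crepant ray is not removable, because $u$ cannot vanish on both $z$ and $z'$. After blowing up the curve $D_w\cap D_z$, the neighbor $z$ of $w$ is replaced by $w+z=-z'$, and the ray becomes removable.
\end{example}

\section{Existence of Fano deformations}\label{Deform}

\subsection{Crepant curves that disappear}\

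\begin{proof}[Proof of Theorem \ref{criterion}, necessity]
Let $\cY\to\Delta$ be a Fano deformation of $Y$. Consider a crepant extremal ray as in Lemma \ref{reid}, so that $h=\sum_j a_j$. Suppose that $h\ge3$, or that $h=2$ and $a_1=a_2=1$. Then the normal bundle of a fiber $\PP^{h-1}$ has no first cohomology. By Kodaira's stability theorem \cite{Kodaira}, this fiber deforms into every nearby $Y_t$. So $Y_t$ contains a curve of anticanonical degree zero, which is impossible. Hence the relation is $v+v'=2w$. By Lemma \ref{obs}, it remains to find a nowhere vanishing section of $\cL_w$.

A fiber $C$ of $\pi\colon D_w\to Z$ has normal bundle $\cO^{d-2}\oplus\cO(-2)$, with $h^0=d-2=\dim Z$ and $h^1=1$. So $Z$ is a smooth connected component of the Douady space of $Y$. The obstruction spaces $H^1(C,N_{C/Y})$ are the fibers of $\cL_w$. Let $\cH$ be the connected component of the relative Douady space of $\cY\to\Delta$ which contains $Z$. No curve $C$ deforms into a fiber $Y_t$ with $t\ne0$. Therefore $\cH$ has support $Z$, and the coordinate $t$ of $\Delta$ is nilpotent on $\cH$.

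By the obstruction theory of embedded deformations \cite[\S I.2]{Kollar}, each completed local ring of $\cH$ is the quotient of $\C[[t,z_1,\dots,z_{d-2}]]$ by a single equation. Since $t$ is nilpotent, this equation is a unit times $t^k$ for some $k\ge1$. Thus $\cH$ is smooth over $A_k:=\C[t]/(t^k)$, where $k$ is locally constant and hence constant.

Each small open set $U\subset\cH$ has an extension $U'$ which is smooth over $A_{k+1}$. The ideal of $U$ in $U'$ is $t^k\cO_{U\cap Z}$. So the obstruction to extending the universal curve from $U$ to $U'$, inside $\cY\times_\Delta U'$, is a section of $\cL_w$ over $U\cap Z$. Two choices of $U'$ are locally isomorphic over $A_{k+1}$, by an isomorphism which is the identity on $U$. Hence these sections glue to a global section of $\cL_w$.

The value of this section at a point of $Z$ is the obstruction to extending an $A_k$-point of $\cH$ over $\Delta$ to an $A_{k+1}$-point over $\Delta$. No such extension exists, because $t^k=0$ on $\cH$. So the section vanishes nowhere.
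\end{proof}

\subsection{The shape of the polytope}
We call an edge of $P$ {\em long} if its lattice length is at least two.

\begin{prop}\label{shape}
Suppose that every crepant extremal ray of $Y$ is removable. Let $W$ be the set of the middle points $w$ of their relations. The following holds:
\begin{enumerate}
\item $P$ is simplicial, $G$ is the disjoint union of $W$ and the vertices of $P$, and each point of $W$ lies in the relative interior of a long edge.
\item Two long edges in a common facet are disjoint. The maximal cones over a facet are obtained by choosing two consecutive lattice points on each of its long edges, together with all its remaining vertices.
\item For each long edge $e$ there is $u_e\in M$ which equals $-1$ on $e$, is non-negative on $G\setminus e$, and vanishes on each point of $G\setminus e$ that shares a facet with $e$.
\end{enumerate}
\end{prop}

\begin{proof}
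Ad (1): Let $v+v'=2w$ and $u$ be as in Definition \ref{removable}. A neighborhood of $w$ in $P$ is covered by the simplices spanned by $0$ and the generators of a cone containing $w$. On these simplices $u\ge-1$, with equality exactly on the segment $[v,v']$. By convexity $u\ge-1$ on $P$, and $e:=P\cap\{u=-1\}$ is an edge with $w$ in its relative interior. The points $v,v'$ are the lattice points next to $w$ on $e$. Write $r_w$ for the relation $v+v'-2w=0$.

Let $F$ be a facet. Any two maximal cones over $F$ are joined by a chain of such cones, in which consecutive ones share a wall. So the linear relations among the points of $G\cap F$ are spanned by the relations of these walls. These are classes of $K_Y$-trivial curves, and $-K_Y$ is nef. Hence every relation among the points of $G\cap F$ is a linear combination of the $r_w$.

Consider the square matrix of the coefficients of the $r_w$ at the points of $W$. It is block diagonal with one block for each edge, and each block is the negative of a principal submatrix of a Cartan matrix of type $A$. So it is invertible. It follows that the points of $(G\setminus W)\cap F$ are linearly independent. They include the vertices of $F$, of which there are at least $d$. Thus $F$ is a simplex, and its other lattice points belong to $W$.

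Ad (2): Let $T$ be a proper face of $P$ which is a triangle, and let $e$ be a long edge of $T$. Each unit segment of $e$ lies in exactly one triangle of the triangulation of $T$. By Lemma \ref{reid}, applied to each interior lattice point of $e$, all these triangles have the same third vertex $p$. In particular, an interior lattice point of $e$ has only one neighbor in $T\setminus e$.

Suppose that $p$ is interior to another edge $e'$ of $T$. By the same argument, $p$ has only one neighbor in $T\setminus e'$. But $e$ has at least two lattice points outside $e'$, and they are neighbors of $p$. So by (1), $p$ is the vertex of $T$ opposite to $e$, and the triangles above cover $T$. The other two edges of $T$ therefore have length one.

Since each facet is a simplex, this shows that its long edges are disjoint. A basis of $N$ contained in the facet must then consist of two consecutive lattice points on each long edge and all the remaining vertices. The cones spanned by these bases have disjoint interiors, so all of them are needed to cover the facet.

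Ad (3): Take for $u_e$ the function $u$ of an interior lattice point $w$ of $e$. We have seen that $u\ge-1$ on $P$, with equality exactly on $e$. By (2), a point of $G\setminus e$ that shares a facet with $e$ is a neighbor of $w$, so $u$ vanishes on it.
\end{proof}

\subsection{Constructing the deformation}\

\begin{proof}[Proof of Theorem \ref{criterion}, sufficiency]
Suppose that every crepant extremal ray is removable. Consider the exact sequence
\[0\to N\otimes\cO_Y\to T_Y\to\bigoplus_{x\in G}\cO_{D_x}(D_x)\to0.\]
For $w\in W$, Lemma \ref{obs} gives $H^1(D_w,\cO_{D_w}(D_w))=H^0(\cL_w)\cong\C$. Since $H^2(Y,\cO_Y)=0$, we obtain a surjection $H^1(Y,T_Y)\to\C^W$, which we write as $\xi\mapsto(c_w(\xi))_w$.

For a facet $F$, let $Y_F\subset Y$ be the open set given by the cones over $F$. By Proposition \ref{shape} (2),
\[Y_F\cong\C^s\times\prod_e S_e.\]
Here $e$ runs over the long edges of $F$, and $S_e$ is the minimal resolution of the affine toric surface of the cone over $e$. Let $\omega_e$ be the pullback to $Y_F$ of a semi-invariant, nowhere vanishing $2$-form on $S_e$. It is closed and has nonzero weight, so it is exact by Cartan's formula. Contraction gives classes $\iota_\xi\omega_e\in H^1(Y_F,\Omega^1)$, which we can integrate over complete curves.

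Let $w\in W\cap F$, and let $C_w\subset Y_F$ be a fiber of $D_w\to Z$. If $w\notin e$, then $\int_{C_w}\iota_\xi\omega_e=0$. If $w\in e$, then the map $T_Y|_{C_w}\to\Omega^1_{C_w}$ given by $\omega_e$ vanishes on the tangent bundle of $D_w$, and induces an isomorphism $\cO_{C_w}(D_w)\cong\Omega^1_{C_w}$. So $\omega_e$ gives a semi-invariant trivialization of $\cL_w$ over the image of $D_w\cap Y_F$ in $Z$. This image contains a torus fixed point. Hence the trivialization is a constant multiple of the global one, and
\[\int_{C_w}\iota_\xi\omega_e=\kappa_{F,w}\,c_w(\xi),\]
where $\kappa_{F,w}\ne0$ depends neither on $\xi$ nor on the fiber $C_w$.

Choose $\xi$ such that, for each $F$, the numbers $\kappa_{F,w}c_w(\xi)$ with $w\in W\cap F$ are linearly independent over $\Q$. An irreducible complete curve in $Y_F$ lies in a product of projective lines whose factors are curves $C_w$. In that product it is homologous to a nonzero, non-negative integral combination of the factors. Therefore
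\begin{equation}\label{nonzero}
\text{each effective $1$-cycle $C\ne0$ with compact support in $Y_F$ has }\int_C\iota_\xi\omega_e\ne0\text{ for some }e.
\end{equation}

By Sano's theorem \cite{Sano}, deformations of weak Fano manifolds are unobstructed. So there is a family $\cY\to\Delta$ with Kodaira--Spencer class $\xi$. We claim that $Y_t$ is Fano for small $t\ne0$.

The bundle $-K_Y$ is globally generated, and $H^1(Y,-K_Y)=H^2(Y,\cO_Y)=0$. After shrinking $\Delta$, each $-K_{Y_t}$ is therefore globally generated, and there is a relatively very ample $A$ such that each $A_t+K_{Y_t}$ is globally generated. The fibers of the anticanonical morphism of $Y_t$ are then cut out by members of $\vv{A_t}$. If $Y_t$ is not Fano, then one of these fibers has positive dimension. By B\'ezout's theorem it contains an irreducible curve $C_t$ with $A\cdot C_t\le A_0^d$.

Suppose this happens for a sequence of nonzero $t\to0$. The curves $C_t$ have bounded volume. So a subsequence converges, both as currents and as compact sets, to a connected effective cycle $C\ne0$ on $Y$ with $K_Y\cdot C=0$. This cycle maps to a point of $X_P$, and hence lies in some $Y_F$.

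Trivialize the family smoothly. The complex structure of $Y_t$ is then given by a Beltrami differential $t\xi+O(t^2)$, where $\xi$ now denotes a Dolbeault representative. For small $t$ in the subsequence, the curves $C_t$ lie in a fixed compact subset of $Y_F$. On that subset, the $(1,1)$-part of $\omega_e$ for the complex structure of $Y_t$ is $\pm t\,\iota_\xi\omega_e+O(\vv{t}^2)$. Since $\omega_e$ is exact,
\[0=\int_{C_t}\omega_e=\pm t\int_{C_t}\iota_\xi\omega_e+O(\vv{t}^2).\]
Dividing by $t$ and passing to the limit, we get $\int_C\iota_\xi\omega_e=0$ for all $e$. This contradicts (\ref{nonzero}).
\end{proof}

\section{The sharp upper bound of Picard ranks}\label{Bound}
From now on $Y$ has a Fano deformation, so Proposition \ref{shape} applies.

\subsection{Lattice points on the zero layer}\

\begin{lemma}\label{zero}
Let $F$ be a facet of $P$. Every point of $G$ of $F$-level $0$ lies in a facet adjacent to $F$, and every adjacent facet contains at most one such point. In particular, there are at most $d$ such points, and $u_F$ does not vanish identically on a long edge.
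\end{lemma}

\begin{proof}
The first statement is due to Nill \cite{Nill}, and we recall the argument. Let $v_1,\dots,v_d$ be the vertices of $F$, and let $x=\sum_ic_iv_i\in G$ have level $0$. Then $\sum_ic_i=0$, so $c_i<0$ for some $i$. Let $F'$ be the adjacent facet which does not contain $v_i$. The function $u_{F'}-u_F$ is positive at $v_i$, and vanishes at the other $v_j$. Hence $\vr{u_{F'},x}<0$, and $x\in F'$.

Let $z$ be the vertex of $F'$ outside $F$. By Proposition \ref{shape}, all the lattice points of $F'\setminus F$ lie on a single edge joining $z$ to a vertex of $F$. So they have distinct $F$-levels. Finally, a facet containing an interior point of an edge contains the whole edge, which gives the last statement.
\end{proof}

\subsection{Edges of length at least three}
Consider the following lattice polygons. The index is the number of lattice points on the boundary.
\begin{align*}
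Q_6&=\conv\{(-1,-1),(2,-1),(0,1)\},\\
Q_7&=\conv\{(-1,-1),(2,-1),(0,1),(-1,0)\},\\
Q_8&=\conv\{(-1,-1),(2,-1),(0,1),(-1,1)\},\\
Q_8'&=\conv\{(-2,-1),(2,-1),(0,1)\},\\
Q_9&=\conv\{(-1,-1),(2,-1),(-1,2)\}.
\end{align*}

\begin{prop}\label{plane}
Let $e$ be an edge of $P$ of length $\ell\ge3$, and let $H$ be its linear span. The following holds:
\begin{enumerate}
\item Every point of $G\setminus H$ shares a facet with $e$. In particular, $u_e$ vanishes on $G\setminus H$.
\item In a suitable basis of $N\cap H$, the section $Q:=P\cap H$ is one of the five polygons above, and $e$ is its bottom edge.
\item A long edge with a lattice point in $H$ is contained in $H$. In particular, the vertices of $Q$ are exactly the vertices of $P$ in $H$.
\item If $H'\ne H$ is the span of another edge of length at least three, then $G\cap H\cap H'=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $u=u_e$, and let $f$ be a primitive vector parallel to $e$. Choose interior lattice points $w$ and $w+f$ of $e$. A facet which contains one of them contains $e$.

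Ad (1): Suppose $x\in G\setminus H$ shares no facet with $e$, and choose such an $x$ with $\vr{u,x}$ minimal. By Lemma \ref{sum}, both $y:=x+w$ and $y+f$ belong to $P$, and hence to $G\setminus H$. Since $\vr{u,y}<\vr{u,x}$, some facet $F$ contains $y$ and $e$. As $\vr{u_F,f}=0$, it contains $y+f$ too. By Proposition \ref{shape} (3), $y$ and $y+f$ both lie in the face of the simplex $F$ opposite to $e$. The linear span of that face meets $H$ only in $0$, so it cannot contain $f$. This is a contradiction.

Ad (2): Choose coordinates on $N\cap H$ such that $f=(1,0)$ and $u$ is the second coordinate, which we call the height. Put $R:=P\cap H\cap N$. The points of $R$ of negative height are those of $e$. The points of height $0$ are among $0$ and $\pm f$. A point $z\in R$ of positive height shares no facet with $e$, so by Lemma \ref{sum},
\begin{equation}\label{descend}
z+w'\in R\quad\text{for each of the $\ell-1$ interior lattice points $w'$ of $e$.}
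\end{equation}
The function $u$ is positive somewhere on $G$, so by (1) such a $z$ exists. By (\ref{descend}) there is one of height $1$, and then $\ell-1\le3$.

If $\ell=4$, we shear so that $e=[-2,2]\times\{-1\}$. By (\ref{descend}), the only point of height $1$ is $(0,1)$, both $\pm f$ belong to $R$, and there are no higher points. So $\conv(R)=Q_8'$.

If $\ell=3$, we shear so that $e=[-1,2]\times\{-1\}$. By (\ref{descend}), the only possible points of positive height are $(0,1)$, $(-1,1)$ and $(-1,2)$. The first forces $f\in R$, the second forces $-f\in R$, and the third forces the first two. Applying $(x,y)\mapsto(-x-y,y)$ if necessary, we may assume $(0,1)\in R$. So $\conv(R)$ is $Q_6$, $Q_7$, $Q_8$ or $Q_9$.

By (1), $P\cap H$ is the convex hull of $R$ and the segment $P\cap\R f$. Since $P$ is reflexive, each end of this segment has the form $\pm f/k$ with $k\in\Z_{\ge1}$. If $k=1$ it belongs to $R$. If $k\ge2$ it belongs to $\conv(R)$, because all five polygons contain $\pm f/2$. Hence $Q=\conv(R)$.

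Ad (3): Suppose a long edge $e'\not\subset H$ has a lattice point $x\in H$. It has at least two other lattice points, and they lie outside $H$. By (1), $u$ vanishes on $e'$, so $x=\pm f$.

If $x$ is an endpoint of $e'$, then by (1) an interior lattice point of $e'$ shares a facet $F$ with $e$, and so $x\in F$. But $\vr{u_F,f}=0$, a contradiction.

If $x$ is interior to $e'$, then $e'$ is the smallest face of $P$ containing $x$. So $x$ is not interior to an edge of $Q$. Thus $x$ is a vertex of $Q$, which forces $Q=Q_7$ and $x=(-1,0)=(-1,-1)+(0,1)$. Each of these two summands is joined to $x$ by an edge of $Q$, so it shares a facet with $e'$, and it does not lie on $e'$. By Proposition \ref{shape} (3), $u_{e'}$ vanishes on both summands. This contradicts $\vr{u_{e'},x}=-1$.

Ad (4): Let $e'$ be the edge spanning $H'$. By (3) and (1), $u$ vanishes on $H'$, and $e'$ shares a facet with $e$. A point of $G\cap H\cap H'$ is therefore parallel to $e$. By symmetry it is parallel to $e'$. But a simplex does not have two parallel edges.
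\end{proof}

\subsection{Proof of the main result}\

\begin{proof}[Proof of Theorem \ref{main}]
For a facet $F$ and a subset $B\subseteq G$, define the weight
\[\psi_F(B):=\tfrac72\,\vv{\{x\in B: x\text{ is a vertex of }F\}}+\vv{\{x\in B:\vr{u_F,x}=0\}},\]
and put $\psi(B):=\E(\psi_F(B))$. By Lemma \ref{zero},
\begin{equation}\label{total}
\psi(G)\le\tfrac72d+d=\tfrac92d.
\end{equation}
Let $H_1,\dots,H_c$ be the distinct planes spanned by edges of length at least three. By Proposition \ref{plane} (4), the sets $G_i:=G\cap H_i$ are disjoint. Let $G_0$ be the rest of $G$. We show that
\begin{equation}\label{blocks}
\vv{G_i}\le\psi(G_i)\quad\text{for }i=0,\dots,c.
\end{equation}
Together with (\ref{total}) this gives $\rho_{Y_t}=\vv{G}-d\le7d/2$.

{\bfseries The points outside the planes.}
By Propositions \ref{shape} (1) and \ref{plane} (3), $G_0$ consists of a set $V_0$ of vertices of $P$, and a set $W_0$ of midpoints of edges of length two with both ends in $V_0$. The long edges of a facet $F$ are disjoint, so $2\vv{W_0\cap F}\le\vv{V_0\cap F}$. Taking means gives $2\sum_{w\in W_0}a(w)\le\sum_{v\in V_0}a(v)$. By Lemma \ref{mean},
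\[\vv{G_0}\le\sum_{x\in G_0}\big(2a(x)+b(x)\big)\le3\sum_{v\in V_0}a(v)+\sum_{x\in G_0}b(x)=\psi(G_0)-\frac12\sum_{v\in V_0}a(v).\]
This proves (\ref{blocks}) for $i=0$, with strict inequality unless $G_0$ is empty.

{\bfseries The points in a plane.}
Fix $i\ge1$, and use the notation of Proposition \ref{plane} for $H=H_i$. The restriction $m=(m_1,m_2)$ of $u_F$ to $H$ is a lattice point of the polar polygon $Q^*$. It is nonzero by Lemma \ref{zero}, and $\E(m)=0$ by Lemma \ref{mean}. By Proposition \ref{plane} (3), $\psi_F(G_i)$ depends only on $m$. Its values are listed below, where a dash means that $m\notin Q^*$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
m&(0,1)&(1,0)&(-1,-1)&(0,-1)&(1,-1)&(2,-1)\\\hline
Q_6&8&11/2&8&9/2&9/2&7\\
Q_7&9&9&8&11/2&8&-\\
Q_8&9&9&9&9&-&-\\
Q_8'&9&-&8&11/2&8&-\\
Q_9&9&9&9&-&-&-
\end{array}
\]
For $Q_6$, the table gives $\psi_F(G_i)\ge\frac{25}4-m_1+\frac74m_2$, so $\psi(G_i)\ge\frac{25}4>6$. For $Q_7$, it gives $\psi_F(G_i)\ge\frac{29}4+\frac74m_2$, so $\psi(G_i)\ge\frac{29}4>7$. For $Q_8$ and $Q_9$ we have $\psi(G_i)=9$.

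For $Q_8'$ we claim that $m=(0,-1)$ does not occur. Otherwise $(0,1)$ is the only vertex of $F$ in $H$. By Proposition \ref{plane} (1), the other $d-1$ vertices of $F$ span the hyperplane $\{u_e=0\}$. Let $F'$ be the second facet containing them. Its last vertex lies on the side $u_e<0$, so it is an endpoint of $e$, and it is the only vertex of $F'$ in $H$. However, each $m$ in the row of $Q_8'$ which equals $-1$ at an endpoint of $e$ equals $-1$ at two vertices of $Q_8'$. This proves the claim. Thus $\psi_F(G_i)\ge8$ for all $F$, with the value $9$ when $e\subset F$. So $\psi(G_i)>8$.

This proves (\ref{blocks}) for $i\ge1$, with strict inequality unless $Q=Q_9$.

{\bfseries The case of equality.}
Suppose $\rho_Y=7d/2$. Then $G_0$ is empty, and every section $P\cap H_i$ is a copy of $Q_9$. By the last row of the table, each facet has exactly two vertices in each $H_i$, so $d=2c$. The generators of a maximal cone form a basis of $N$ with two elements in each $H_i$. Hence $N=\bigoplus_i(N\cap H_i)$, and $P$ is the free sum of $c$ copies of $Q_9$. By Proposition \ref{shape} (2), $\Sigma$ is the product fan, so $Y\cong S^c$. Conversely, $S^c$ has Picard rank $7c$. It has a Fano deformation by Example \ref{examples} and Theorem \ref{criterion}.

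Finally, $H^1(S,\cO_S)=0$, so $H^1(S^c,T_{S^c})=H^1(S,T_S)^{\oplus c}$. The product of $c$ copies of the Kuranishi family of $S$ has a smooth base and a bijective Kodaira--Spencer map, so it is complete. Thus for small $t\ne0$, $Y_t$ is a product of $c$ deformations of $S$. Each factor is a del Pezzo surface of degree $K_S^2=3$, that is, a smooth cubic surface.
\end{proof}

If $P$ has no edge of length at least three, then $G=G_0$, and the first part of the proof gives the stronger bound $\rho_Y\le3d$. Propositions \ref{shape} and \ref{plane} also show that $X_P$ is always $\Q$-factorial, and is locally a product of an affine space with surface singularities of types $A_1$, $A_2$ and $A_3$.

\subsection{Sources and limits of the argument}\label{Sources}
Counting lattice points by levels, against facet normals with mean zero, is Casagrande's method \cite{Cas06}. We came to it through the account of He and Nill \cite{HN}. Lemma \ref{sum} and the covering of the zero layer by adjacent facets are from \cite{Nill}. The study of crepant contractions under deformation goes back to Wilson \cite{Wilson} for Calabi--Yau threefolds, and Definition \ref{removable} plays the role of Minagawa's contractions of type $(0,2)$ (see \cite{Sato02,Sato19}). The use of a $2$-form to obstruct curves is a local form of Bloch's semiregularity map \cite{Bloch}, and the family itself comes from \cite{Sano}. The steps added here are the criterion in all dimensions, the structure results in Propositions \ref{shape} and \ref{plane}, and the weighting that gives the sharp constant.

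Two natural extensions are not covered. If $-K_Y$ is not nef, then Lemma \ref{sum} fails, and so does the bound $7d/2$: del Pezzo surfaces of degree one are deformations of smooth toric surfaces. The natural guess for Fano deformations of arbitrary toric manifolds is therefore $9d/2$. If a smoothing of $X_P$ does not come from a crepant resolution, then its Picard group can gain classes from faces of $P$ of higher dimension. We do not know how to bound their number.

\end{document}
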